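# A one-step proof of factorization in Haar system Hardy spaces, with linear dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Speckhofer proved that, in every Haar system Hardy space, the identity on the span of the Haar levels $0,\dots,n$ factors through any operator on the levels $0,\dots,N$ with large positive diagonal, provided $N\ge Cn^2$. For an arbitrary operator $T$, it factors through $T$ or $\mathrm{Id}-T$. We give a short proof from the definitions, in which a single random choice compresses $T$ to nearly a scalar. The proof needs only $N\ge Cn$, and it answers both open questions in Speckhofer's paper.

## 1. Introduction

### Setting

Scalars are real. Let $\mathcal D_k$ be the set of dyadic subintervals of $[0,1)$ of length $2^{-k}$, called *level* $k$, and let $\mathcal D_{\le n}=\bigcup_{k\le n}\mathcal D_k$. Write $I^+,I^-$ for the left and right halves of $I$. Put $h_I=1_{I^+}-1_{I^-}$ and $\langle f,g\rangle=\int_0^1fg$. *Random signs* are always independent and uniform on $\{\pm1\}$.

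Let $\|\cdot\|_X$ be a norm on the dyadic step functions such that $\|1\|_X=1$ and $\|f\|_X$ depends only on the distribution of $|f|$. For a finite sum $f=\sum a_Ih_I$ and signs $\sigma=(\sigma_I)$, put $f^\sigma=\sum\sigma_Ia_Ih_I$. Fix one of the two definitions
$$Sf=|f|\qquad\text{or}\qquad Sf=\mathbb E_\sigma|f^\sigma|\quad(\sigma\text{ random signs}),$$
and set $\|f\|=\|Sf\|_X$. The resulting completions $Y$ are the *Haar system Hardy spaces* [LS, S]. Let $Y_n=\operatorname{span}\{h_I:I\in\mathcal D_{\le n}\}\subset Y$.

The *diagonal entries* of a linear operator $T:Y_N\to Y_N$ are the numbers $\langle h_J,Th_J\rangle/|J|$. We say that $\mathrm{Id}_{Y_n}$ *factors through $T$ with constant $C$* if $\mathrm{Id}_{Y_n}=ATB$ for some operators with $\|A\|\|B\|\le C$.

### The theorem

Given an integer $n\ge0$ and $\Gamma,\delta,\varepsilon>0$, put
$$\eta=\frac{\varepsilon}{6(1+\varepsilon)},\qquad \gamma=\frac{\Gamma}{\eta\delta},\qquad N_0=n\bigl(\lceil\gamma\rceil+17\bigr)+8+\lfloor4\log_2\gamma\rfloor .$$
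In the trivial case $\gamma<1$, put $N_0=n$ instead.

**Theorem 1.** *Let $Y$ be a Haar system Hardy space, let $N\ge N_0$, and let $T:Y_N\to Y_N$ satisfy $\|T\|\le\Gamma$.*

*(i) If $\delta=1$, then $\mathrm{Id}_{Y_n}$ factors through $T$ or through $\mathrm{Id}_{Y_N}-T$ with constant $2(1+\varepsilon)$.*

*(ii) If all diagonal entries of $T$ are at least $\delta$, then $\mathrm{Id}_{Y_n}$ factors through $T$ with constant $(1+\varepsilon)/\delta$.*

### Previous results

For $L^p$, results of this type follow from the restricted invertibility theorem of Bourgain and Tzafriri [BT]. Lechner [L] used random signs to prove (ii) for dyadic $H^p$ and $SL^\infty$, with $N=19n+O_{\Gamma,\delta,\varepsilon}(1)$.

The best general result known to me is Speckhofer's [S, Theorem 1.2]. It gives (i) and (ii) when
$$N\ge42n(n+1)\lceil\gamma\rceil+42+\lfloor4\log_2\gamma\rfloor,$$
or, if the Haar system is $\kappa$-unconditional in $Y$, when
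$$N\ge42n\lceil\kappa\gamma\rceil+42+\lfloor4\log_2\gamma\rfloor .$$
Its method was later applied to independent sums in [KS].

For $\gamma\ge1$, each of these conditions implies $N\ge N_0$. For $\gamma<1$ we assume only $N\ge n$, which any factorization requires and which is tacit in [S]. So Theorem 1 contains both cases of Speckhofer's theorem, with the same factorization constants.

### What is new

The proof in [S] has two stages. First, a random copy of the Haar system reduces $T$ to a diagonal operator on an intermediate space. Then the pigeonhole principle selects $n+1$ levels on which the diagonal is constant up to $O(1/n)$, and a second copy is built on those levels. This accuracy is the source of the factor $n^2$.

We let the random copy *start at an independent random level inside each small interval*. The expected compression of $T$ is then diagonal, and its entries are moving averages. Their total variation is automatically small, so this operator is already close to a scalar. This has three consequences.

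- **The second stage disappears.** There is no intermediate space, no selection of levels, no second copy, and no separate unconditional case.
- **The first stage is shorter.** We use only independence between the small intervals, so one variance estimate covers diagonal and off-diagonal entries together. No dual norms or union bounds are needed.
- **The bound is linear in $n$ in every space.** This is the optimal order, and it answers [S, Question 4.3].

Sections 2–5 prove Theorem 1 without quoting any result. In particular, we prove the norm bounds for copies of the Haar system that [S] imports from [LS]. Section 6 is a supplement answering [S, Question 5.2].

Several ingredients are borrowed. The copies in Section 3 are the classical *faithful Haar systems* (see [GG, LMMS, LS]), with signs randomized as in [S]. Estimating a second moment both by rows and by columns is Lechner's idea [L]. The use of $AB=\mathrm{Id}$ to treat $T$ and $\mathrm{Id}-T$ together comes from [LMMS].

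## 2. Two inequalities

The norm $\|f\|_X$ is monotone in $|f|$. Indeed, on a sufficiently fine dyadic grid, any $g$ with $|g|\le|f|$ is a convex combination of pointwise sign changes of $f$.

The norm also does not increase when $f$ is averaged over the cells of a finite partition into finite unions of dyadic intervals. Indeed, the averaged function is the mean of the rearrangements of $f$ by those permutations of a fine grid that preserve each cell.

Averaging $Sf$ over a dyadic interval $K$ and discarding the rest therefore gives
$$\int_KSf\le\frac{|K|}{\|1_K\|_X}\,\|f\|,\qquad\text{in particular}\qquad\int_0^1Sf\le\|f\|. \tag{1}$$

Call $u=\sum\pm h_J$ a *block* if the sum runs over finitely many pairwise disjoint intervals. Then $Su=1_{\operatorname{supp}u}$. For all signs $\sigma$ we have $|\langle h_J,f\rangle|=|\langle h_J,f^\sigma\rangle|\le\int_J|f^\sigma|$, and hence $|\langle h_J,f\rangle|\le\int_JSf$. So every block satisfies
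$$\|u\|=\|1_{\operatorname{supp}u}\|_X\le1,\qquad|\langle u,f\rangle|\le\int_{\operatorname{supp}u}Sf. \tag{2}$$

By (1) and (2), $|\langle h_J,Th_J\rangle|\le\|T\|\,|J|$. Thus the mean of the diagonal entries on level $j$,
$$d_j=d_j(T)=\sum_{J\in\mathcal D_j}\langle h_J,Th_J\rangle,$$
satisfies $|d_j|\le\|T\|$.

## 3. Copies of the Haar system

A *chain* is a sequence $\mathcal P_0,\dots,\mathcal P_n\subset\mathcal D_{\le N}$ of partitions of $[0,1)$ in which each interval of $\mathcal P_{k+1}$ is strictly contained in an interval of $\mathcal P_k$. Given a chain and signs $(\theta_J)_{J\in\mathcal D_{\le N}}$, start with $E_{[0,1)}=[0,1)$ and define recursively
$$b_I=\sum_{J\in\mathcal P_k,\ J\subset E_I}\theta_Jh_J,\qquad E_{I^\pm}=\{b_I=\pm1\}\qquad(I\in\mathcal D_k,\ 0\le k\le n).$$
We say that the intervals $J$ in this sum have *label* $I$. By induction, their union is $E_I$, which is split into the halves $E_{I^+}$ and $E_{I^-}$ of equal measure. Hence $|E_I|=|I|$, and each interval has at most one label.

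Define $B$ on the functions that are constant on the intervals of $\mathcal D_{n+1}$, and $A$ on all dyadic step functions, by
$$B1_I=1_{E_I}\quad(I\in\mathcal D_{n+1}),\qquad Ag=\sum_{I\in\mathcal D_{n+1}}\Bigl(\frac1{|I|}\int_{E_I}g\Bigr)1_I .$$
Then $AB=\mathrm{Id}$, $B1=1$, $Bh_I=b_I$ and $\langle f,Ag\rangle=\langle Bf,g\rangle$. In particular, $B$ maps $Y_n$ into $Y_N$, $A$ maps $Y_N$ into $Y_n$, and
$$\langle h_I,ATBh_{I'}\rangle=\langle b_I,Tb_{I'}\rangle. \tag{3}$$

**Lemma 2.** *The operators $B:Y_n\to Y_N$ and $A:Y_N\to Y_n$ are contractions.*

*Proof.* The map $B$ preserves distributions, and $BA$ averages over the sets $E_I$, $I\in\mathcal D_{n+1}$. So $A$ and $B$ are contractions for $\|\cdot\|_X$. This settles the case $Sf=|f|$.

In the other case, take random signs $(\sigma_I)_{I\in\mathcal D_{\le n}}$. Put $\tau_J=\sigma_I$ if $J$ has label $I$, and give each unlabelled $J$ a new random sign $\tau_J$. Since $b_I^\tau=\sigma_Ib_I$, we have $(Bf)^\tau=B(f^\sigma)$ and $(Ag)^\sigma=A(g^\tau)$.

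Distinct intervals containing a given point never share a label, so their signs $\tau_J$ are independent. Thus $\mathbb E|g^\tau|=Sg$ pointwise for every $g\in Y_N$. As $A$ and $B$ are positive operators,
$$S(Bf)=\mathbb E|B(f^\sigma)|\le B(Sf),\qquad S(Ag)=\mathbb E|A(g^\tau)|\le A(Sg).$$
Now take $X$-norms. ∎

For $\mathcal P_k=\mathcal D_k$ and $\theta\equiv1$, the operator $A$ is the projection $Q_n$ that keeps the Haar levels $0,\dots,n$. So $\|Q_n\|\le1$ for every $n$.

**Lemma 3.** *For a fixed chain and random signs $\theta$, we have $\mathbb Eb_I=0$ and*
$$\mathbb E\,ATBh_I=\Bigl(\sum_{J\in\mathcal P_k}\langle h_J,Th_J\rangle\Bigr)h_I\qquad(I\in\mathcal D_k,\ 0\le k\le n).$$

*Proof.* Let $J\in\mathcal P_k$, and for $i<k$ let $J_i\in\mathcal P_i$ contain $J$. The label of $J$ is reached from $[0,1)$ by going left or right according to the values of $\theta_{J_0}h_{J_0},\dots,\theta_{J_{k-1}}h_{J_{k-1}}$ on $J$. So the label is uniform on $\mathcal D_k$, and it depends only on signs of intervals strictly containing $J$. In particular it is independent of $\theta_J$, which gives $\mathbb Eb_I=0$.

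Now $\langle b_I,Tb_{I'}\rangle$ is the sum over all $J,J'$ of the terms
$$1_{\{J\text{ has label }I\}}\,1_{\{J'\text{ has label }I'\}}\;\theta_J\theta_{J'}\,\langle h_J,Th_{J'}\rangle .$$
Suppose $J\ne J'$, say $|J|\le|J'|$. Reversing $\theta_J$ changes neither label, so the term has mean zero. A term with $J=J'$ vanishes unless $I=I'$. For $I=I'\in\mathcal D_k$ and $J=J'\in\mathcal P_k$, its mean is $|I|\langle h_J,Th_J\rangle$. The formula follows from (3). ∎

## 4. Compression to a scalar

**Proposition 4.** *Let $n,m\ge0$, $\ell\ge1$ and $N\ge m+n+\ell-1$ be integers. Let $T:Y_N\to Y_N$ satisfy $\|T\|\le\Gamma$, and put*
$$c=c(T)=\frac1\ell\sum_{s=m}^{m+\ell-1}d_{s+n}(T).$$
*Then there are contractions $B:Y_n\to Y_N$ and $A:Y_N\to Y_n$ with $AB=\mathrm{Id}$ and*
$$\|ATB-c\,\mathrm{Id}\|\le\Gamma\Bigl(\frac{2n}{\ell}+3\cdot2^{4n-m/4}\Bigr).$$

*Proof.* For each $K\in\mathcal D_m$, choose a starting level $s_K$ uniformly from $\{m,\dots,m+\ell-1\}$. Also choose random signs $\theta$, with all choices independent. Let $A$ and $B$ be the contractions given by these signs and the chain
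$$\mathcal P_k=\bigcup_{K\in\mathcal D_m}\{J\in\mathcal D_{s_K+k}:J\subset K\},\qquad0\le k\le n.$$

**The mean is almost a scalar.** Apply Lemma 3, and then average over the $s_K$. This shows that $D=\mathbb E\,ATB$ multiplies the Haar functions of level $k$ by the moving average
$$c_k=\frac1\ell\sum_{s=m}^{m+\ell-1}d_{s+k}.$$
We have $c_n=c$, and $|c_k-c_{k+1}|=|d_{m+k}-d_{m+k+\ell}|/\ell\le2\Gamma/\ell$ for $k<n$. Summation by parts gives
$$\|D-c\,\mathrm{Id}\|=\Bigl\|\sum_{k=0}^{n-1}(c_k-c_{k+1})Q_k\Bigr\|\le\frac{2n\Gamma}{\ell}. \tag{4}$$

**The fluctuation is small.** Fix $I,I'\in\mathcal D_{\le n}$, equal or not. For $K,L\in\mathcal D_m$ put
$$u_K=1_Kb_I,\qquad v_L=1_Lb_{I'},\qquad z_{KL}=\langle u_K,Tv_L\rangle,$$
so that $\langle b_I,Tb_{I'}\rangle=\sum_{K,L}z_{KL}$. The functions $u_K$ and $v_K$ are blocks supported in $K$, and they depend only on $s_K$ and $(\theta_J)_{J\subset K}$. So the pairs $(u_K,v_K)$ are independent. By Lemma 3, $\mathbb Eu_K=\mathbb Ev_K=0$.

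It follows that $z_{KL}$ and $z_{K'L'}$ are uncorrelated unless $(K',L')$ equals $(K,L)$ or $(L,K)$. Indeed, in any other case, either $K=L\ne K'=L'$ and the two variables are independent, or some interval occurs exactly once among $K,L,K',L'$. Averaging over the choices in that interval then annihilates both the product and the factor containing it. By Cauchy–Schwarz,
$$\operatorname{Var}\langle b_I,Tb_{I'}\rangle\le2\,\mathbb E\sum_{K,L}z_{KL}^2. \tag{5}$$

Let $\alpha=\|1_K\|_X$, which is the same for all $K\in\mathcal D_m$, and let $\beta=2^{-m}/\alpha$. By (1) and (2), $\|v_L\|\le\alpha$ and $|\langle u_K,f\rangle|\le\int_KSf\le\beta\|f\|$. Also, every sum $\sum_L\pm v_L$ is a block and so has norm at most $1$. Hence, for every outcome,
$$|z_{KL}|\le\Gamma\alpha\beta=\Gamma2^{-m},$$
$$\sum_K|z_{KL}|\le\int_0^1S(Tv_L)\le\Gamma\alpha,\qquad\sum_L|z_{KL}|=\max_{\pm}\Bigl\langle u_K,T\sum_L\pm v_L\Bigr\rangle\le\Gamma\beta .$$
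There are $2^m$ rows and $2^m$ columns, so
$$\sum_{K,L}z_{KL}^2\le\Gamma2^{-m}\sum_{K,L}|z_{KL}|\le\Gamma^2\min(\alpha,\beta)\le\Gamma^22^{-m/2}. \tag{6}$$

Put $R=ATB-D$. By (3), (5) and (6), $\mathbb E|\langle h_I,Rh_{I'}\rangle|\le\sqrt2\,\Gamma2^{-m/4}$ for all $I,I'$. Expand
$$Rf=\sum_{I,I'\in\mathcal D_{\le n}}\frac{\langle h_I,Rh_{I'}\rangle}{|I|\,|I'|}\,\langle h_{I'},f\rangle\,h_I .$$
By (1) and (2), each map $f\mapsto\langle h_{I'},f\rangle h_I$ is a contraction. Since $\sum_{I\in\mathcal D_{\le n}}|I|^{-1}\le\frac43\,4^n$,
$$\mathbb E\|R\|\le\tfrac{16}{9}\,16^n\cdot\sqrt2\,\Gamma2^{-m/4}\le3\Gamma\,2^{4n-m/4}.$$
Choose an outcome with $\|R\|\le\mathbb E\|R\|$ and add (4). ∎

## 5. Proof of Theorem 1

Suppose $\gamma\ge1$. Apply Proposition 4 with
$$\ell=n\lceil\gamma\rceil+1,\qquad m=16n+8+\lfloor4\log_2\gamma\rfloor. \tag{7}$$
Then $m+n+\ell-1=N_0$ and $2n/\ell\le2/\gamma$. Moreover $3\cdot2^{4n-m/4}\le3\cdot2^{-7/4}/\gamma\le1/\gamma$. We obtain contractions $A,B$ with $AB=\mathrm{Id}$ and
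$$\|ATB-c\,\mathrm{Id}\|\le\frac{3\Gamma}{\gamma}=\frac\delta2\cdot\frac{\varepsilon}{1+\varepsilon}. \tag{8}$$
If $c\ge\delta/2$, the Neumann series shows that $ATB$ is invertible with $\|(ATB)^{-1}\|\le(1+\varepsilon)/c$. Writing $\mathrm{Id}_{Y_n}=\bigl((ATB)^{-1}A\bigr)TB$, we conclude:
$$\text{if }c\ge\delta/2,\text{ then }\mathrm{Id}_{Y_n}\text{ factors through }T\text{ with constant }(1+\varepsilon)/c. \tag{9}$$

In (ii), $c$ is an average of diagonal entries, so $c\ge\delta$ and (9) applies.

In (i), the identity $AB=\mathrm{Id}$ shows that (8), and hence (9), also holds with $\mathrm{Id}-T$ and $1-c$ in place of $T$ and $c$. One of $c$ and $1-c$ is at least $1/2=\delta/2$, which proves (i).

Finally, suppose $\gamma<1$. Then $\|T\|<\eta\delta<\delta$, so (ii) is vacuous. Also (8) holds with $c=0$, $A=Q_n$ and $B$ the inclusion, so (i) follows as before. ∎

## 6. Supplement: diagonals of both signs

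Suppose now that the diagonal entries are only large in absolute value. For this case, [S, Corollary 1.4] gives the constant $2(1+\varepsilon)^2/\delta$, with $N$ exponential in $n^2$ in general. Question 5.2 of [S] asks whether the exponential loss can be avoided. It can, because (9) needs only one large *average* of diagonal entries.

**Corollary 5.** *Let $N\ge2N_0$, and let $T:Y_N\to Y_N$ satisfy $\|T\|\le\Gamma$. If all diagonal entries of $T$ have absolute value at least $\delta$, then $\mathrm{Id}_{Y_n}$ factors through $T$ with constant $2(1+\varepsilon)/\delta$.*

*Proof.* Here $\delta\le\Gamma$, so $\gamma\ge1$. As in [GG] and [S, Section 5], we use generations of intervals of one sign.

Call $J\in\mathcal D_{\le N}$ positive or negative according to the sign of its diagonal entry. Every point lies in at least $N_0+1$ intervals of the same sign. After replacing $T$ by $-T$ if necessary, the set $G$ of points lying in at least $N_0+1$ positive intervals has measure at least $1/2$.

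Add $N_0+1$ levels, and regard $T'=TQ_N$ as an operator on $Y_{N+N_0+1}$. Its norm is at most $\Gamma$, and its diagonal vanishes on the added levels. Let $\mathcal A$ consist of the positive intervals and all intervals of the added levels. For $0\le k\le N_0$, let $\mathcal P_k$ consist of the members of $\mathcal A$ that are strictly contained in exactly $k$ members of $\mathcal A$.

Every point lies in at least $N_0+1$ members of $\mathcal A$, so the $\mathcal P_k$ form a chain. The positive intervals in $\mathcal P_k$ cover $G$, so
$$\sum_{J\in\mathcal P_k}\langle h_J,T'h_J\rangle\ge\delta|G|\ge\delta/2 .$$

Take random signs, and let $U=AT'B:Y_{N_0}\to Y_{N_0}$ be the compression given by this chain. Lemma 2 gives $\|U\|\le\Gamma$, and Lemma 3 gives $\mathbb E\,d_k(U)\ge\delta/2$ for every $k\le N_0$. With the parameters (7), $c(U)$ is a fixed average of the numbers $d_k(U)$. So some choice of signs gives $c(U)\ge\delta/2$.

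By (9), $\mathrm{Id}_{Y_n}$ factors through this $U$ with constant $2(1+\varepsilon)/\delta$. Since $U$ is $T$ composed with contractions, the same holds for $T$. ∎
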